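\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Representation of caloric functions with respect to subordinate Brownian motion in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an integral representation of all non-negative solutions of $\partial_tu=Lu$ in $(a,b)\times D$, ancient solutions included. Here $L$ generates a subordinate Brownian motion with weak scaling and $D\subset\R^d$ is an arbitrary open set. We also prove the strong ratio limit theorem for the Dirichlet heat kernel of every open set whose spectrum starts at zero. The results are new for the fractional Laplacian.
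\end{abstract}

\section{Introduction}

This article determines the non-negative solutions of the non-local heat equation $\partial_tu=Lu$ in a cylinder $(a,b)\times D$. The operator $L$ generates a subordinate Brownian motion in $\R^d$, $d\ge2$, with weak scaling, the fractional Laplacian being the basic example. The set $D$ is only assumed to be open. We do not restrict the growth of the solution near $\partial D$, at infinity or at the initial time, beyond what is needed for the equation to make sense. As in \cite{BKK,B}, the exterior values may form a measure $\lambda$, called the outer charge.

Let $p_D$ be the heat kernel of $D$, $G_D$ the Green function, and $x_0\in D$. We show that the parabolic Martin kernel
\[
K(t,x,z)=\lim_{D\ni y\to z}\frac{p_D(t,x,y)}{G_D(x_0,y)}
\]
exists and is positive at every $z\in\partial D$. Our main result says that, for $a>-\infty$, every non-negative solution has a unique representation
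\begin{equation}\label{eq:main}
\begin{split}
u(t,x)={}&\int_Dp_D(t-a,x,y)\,\mu_0(dy)+\int_{[a,t)\times\partial_aD}K(t-s,x,z)\,\mu(ds,dz)\\
&+\int_{(a,t)\times D^c}\Pi_D(t-s,x,y)\,\lambda(ds,dy),
\end{split}
\end{equation}
see Theorem \ref{t:repr}. Here $\partial_aD$ is the set of accessible points of $\partial D$ and $\Pi_D$ is the parabolic Poisson kernel. There is no term for the point at infinity, so Widder's uniqueness theorem holds in every open set.

For $a=-\infty$ the first term of \eqref{eq:main} is replaced by $e^{-\Lambda t}h(x)$, where $\Lambda$ is the bottom of the Dirichlet spectrum and $h$ is a generalized ground state, see Theorem \ref{t:ancient}. If $\Lambda=0$, then $h$ is a multiple of the elliptic Martin kernel $M_D(\cdot,\infty)$, and it can be non-zero exactly when the mean exit time from $D$ is infinite.

The elliptic representation in general open sets is due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} for the fractional Laplacian. It was extended in \cite{JK,KSV1,KSV2} and, in the form we use, by Bio\v{c}i\'c \cite{B}. The parabolic representation for the fractional Laplacian was known in $\R^d$ \cite{BPSV,BSV} and in bounded Lipschitz sets \cite{ABR}; see also \cite{CGV} for smooth domains. The closest result is that of Armstrong, Bogdan and Rutkowski \cite{ABR}, and it relies on the factorization of $p_D$ in fat sets from \cite{BGR10}. For the Laplacian, where the subject began with \cite{Wi}, our statements are false. A boundary point may carry many minimal functions, solutions may enter from infinity in finite time \cite{Mu96}, and minimal ancient solutions need not have separated variables \cite{BS}.

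The study of ancient solutions also gives the large time behaviour of the heat kernel. For every open set with $\Lambda=0$, for instance for every set containing arbitrarily large balls, we prove that
\begin{equation}\label{eq:ratio}
\lim_{t\to\infty}\frac{p_D(t,x,y)}{p_D(t,x_0,x_0)}=M_D(x,\infty)M_D(y,\infty),\qquad
\lim_{t\to\infty}\frac{\p_x(\tau_D>t)}{\p_{x_0}(\tau_D>t)}=M_D(x,\infty),
\end{equation}
see Theorem \ref{t:ratio}. The existence of the first limit is the analogue of a conjecture of Davies \cite{Da}, which fails on general graphs \cite{Ko}. For stable processes such limits were known in Lipschitz and fat cones \cite{BPW,BKLP,Le}. For other recent work on large time behaviour see \cite{KMPW}. One case remains open. When $\Lambda>0$ is not an $L^2$ eigenvalue, we do not count the generalized ground states, and we do not know whether the limits in \eqref{eq:ratio} exist.

Our substitute for heat kernel estimates is a comparison of a solution with its own spatial average, Proposition \ref{p:two}. It transfers the elliptic theory to the heat equation, and it makes solutions almost log-convex in time. Some ideas are borrowed. Building the parabolic kernel from the elliptic one goes back, for local operators under intrinsic ultracontractivity or a similar hypothesis, to \cite{Mu07,MM}. Comparing a solution with its time shift is an idea from \cite{KT,LZ}, and the binomial expansion in Lemma \ref{l:convex} is in the spirit of \cite{KO}.

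The plan is the following. Section \ref{s:prelim} fixes the assumptions and lists the elliptic results that we need. Section \ref{s:heat} contains the comparison inequality and the definition of $L$-caloric functions. The kernel $K$ is constructed in Section \ref{s:martin}, and large times are treated in Section \ref{s:entrance}. In Section \ref{s:repr} we introduce the parabolic trace and prove the representation theorems.

\paragraph{Notation.}
The non-empty open set $D$ is fixed, and we translate it so that $x_0=0\in D$. We write $B_r=B(0,r)$. The sets $D^*$ and $\partial^*D$ are $\overline D$ and $\partial D$, with the point $\infty$ added if $D$ is unbounded. Functions on $D$ are extended by zero, and $\la f,h\ra=\int_Dfh\,dx$. Functions are Borel, and measures are Borel and non-negative. We write $f\lesssim h$ if $f\le Ch$, and $f\asymp h$ if $f\lesssim h\lesssim f$. Constants may depend on the process and on $D$. We abbreviate $u(t)=u(t,\cdot)$.

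\section{Preliminaries}\label{s:prelim}

\subsection{Process and assumptions}

We work in the setting of \cite{B}. Thus $X$ is a transient L\'evy process in $\R^d$, $d\ge2$, with characteristic exponent $\phi(|\xi|^2)$, where $\phi$ is a complete Bernstein function. For some $\delta_1,\delta_2\in(0,1)$ and $a_1,a_2>0$ we assume
\[
a_1s^{\delta_1}\le\frac{\phi(sr)}{\phi(r)}\le a_2s^{\delta_2},\qquad s\ge1,\ r\ge1.\tag{H1}
\]
\emph{If $D$ is unbounded, we assume these inequalities for all $r>0$}, and we call this (H2). The case $\phi(r)=r^{\alpha/2}$ is the isotropic $\alpha$-stable process.

The L\'evy density $j$ is positive, continuous and radially decreasing, and its profile satisfies $j(r)\lesssim j(r+1)$ for $r\ge1$. The transition density $p(t,\cdot)$ is bounded, continuous and radially decreasing. Under (H2) we have, by \cite{BGR14},
\begin{equation}\label{eq:j}
j(x)\asymp|x|^{-d}\phi(|x|^{-2}),\qquad p(t,x)\lesssim t\,j(x),\qquad x\neq0,\ t>0 .
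\end{equation}
The profiles in dimensions $d$ and $d+2$ are related by $-j_d'(r)=2\pi rj_{d+2}(r)$. So \eqref{eq:j} gives $|j'(r)|\lesssim j(r)/r$, and under (H2)
\begin{equation}\label{eq:E}
j(y-v)/j(y)\to1\quad\text{as }|y|\to\infty,\text{ uniformly for bounded }v.
\end{equation}
This is assumption (E) of \cite{B}, which we therefore need not impose.

Put $g=1\wedge j$ and $g_y=g(\cdot-y)$. Then $g$ is integrable, and $g(x+v)\asymp g(x)$ uniformly in $x$ and in bounded $v$. For $|x|\le\operatorname{diam}D$ we have
\begin{equation}\label{eq:g}
g(x/2)\lesssim g(x),\qquad p(t,x)\lesssim g(x).
\end{equation}
The second bound holds for $t$ in a compact subset of $(0,\infty)$, and also for $t\le1\le|x|$. For unbounded $D$ this follows from \eqref{eq:j}. For bounded $D$ it holds because $g(x)\asymp1$ and $p(t,x)\lesssim|x|^{-d}$.

\subsection{Killed process and the operator $L$}

Let $\tau_D$ be the exit time from $D$ and $P_tf(x)=\ex_x[f(X_t);t<\tau_D]$, $x\in D$. The kernel $p_D(t,x,y)$ of $P_t$ is symmetric and continuous on $(0,\infty)\times D\times D$. We put $G_D=\int_0^\infty p_D\,dt$ and define $\Lambda\ge0$ by $\|P_t\|_{L^2\to L^2}=e^{-\Lambda t}$. If $D$ is bounded, then $\Lambda>0$. The parabolic Poisson kernel is
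\[
\Pi_D(t,x,y)=\int_Dp_D(t,x,v)j(v-y)\,dv,\qquad x\in D,\ y\in D^c.
\]
Two objects will be used throughout:
\[
w(x)=\ex_x[\tau_D\wedge1],\qquad Nf(x)=\int_Dg(x-y)f(y)\,dy,\qquad x\in D.
\]
The function $w$ is bounded away from zero on compact subsets of $D$. For any $v$, one of $|x-v|$ and $|v-y|$ is at least $|x-y|/2$. Hence \eqref{eq:g} and symmetry give, for $y\in D$, $f\ge0$ and bounded $t$,
\begin{equation}\label{eq:N}
Ng_y\lesssim g_y,\qquad P_tg_y\lesssim g_y,\qquad NP_tf\lesssim Nf\qquad\text{in }D.
\end{equation}

Let $L\varphi(x)=\mathrm{P.V.}\int(\varphi(y)-\varphi(x))j(y-x)\,dy$. For $\varphi\in C_c^\infty(\R^d)$ we have $|L\varphi|\lesssim g$, so $Lf$ is a distribution whenever $\la g,|f|\ra<\infty$. For $\varphi\in C_c^\infty(D)$, Dynkin's formula gives $P_t\varphi-\varphi=\int_0^tP_rL\varphi\,dr$ and $G_DL\varphi=-\varphi$. In particular,
\begin{equation}\label{eq:inv}
h\ge0,\quad\la g,h\ra<\infty,\quad P_th=h\text{ for all }t\qquad\Longrightarrow\qquad Lh=0\text{ in }D.
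\end{equation}
For $\varphi\in C_c^\infty(\R\times D)$ it gives
\begin{equation}\label{eq:dynkin}
\varphi(s,y)=-\int_0^\infty P_r\big[(\partial_t+L)\varphi(s+r)\big](y)\,dr,\qquad y\in D.
\end{equation}

\subsection{Elliptic Martin kernel}

For an open set $V\ni0$ let $M_V(x,y)=G_V(x,y)/G_V(0,y)$. A point $z\in\partial D$ is \emph{accessible} if $G_D[j(\cdot-z)](0)=\infty$, and the point $\infty$ is accessible if $\ex_0\tau_D=\infty$. The set $\partial_aD$ consists of the \emph{finite} accessible points. We put $q_z=0$ if $z\in\partial^*D$ is accessible, and otherwise
\[
q_z=\frac{j(\cdot-z)}{G_D[j(\cdot-z)](0)}\quad(z\ne\infty),\qquad q_\infty=\frac1{\ex_0\tau_D}.
\]
The relative oscillation of a positive function is its supremum divided by its infimum. We use the following three facts.

\begin{enumerate}[(M1)]
\item \cite[Lemma 5.7]{B}. For $\rho\in(0,1)$ and $\eta>0$ there is $r>0$ such that, for all open $V\ni0$ and $x\in V$, the relative oscillation of $M_V(x,\cdot)$ on $V\cap B(z,r)$ is at most $1+\eta$ whenever $|z|>\rho$ and $|x-z|>\rho$. Under (H2) the same holds on $V\setminus\overline B_{1/r}$ whenever $|x|<1/\rho$. In particular, $M_D(x,z)=\lim_{y\to z}M_D(x,y)\in(0,\infty)$ exists for $z\in\partial^*D$.
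\item \cite[Theorem 4.3 and its proof, Lemmas 2.4 and 3.8, Proposition 2.5, Theorem 3.16]{B}. For $z\in\partial^*D$ we have $\la g,M_D(\cdot,z)\ra<\infty$ and $-LM_D(\cdot,z)=q_z$ in $D$. If $z$ is inaccessible, then $M_D(\cdot,z)=G_Dq_z$.
\item \cite[Theorem 3.18, Proposition 5.11]{B}. Let $h\ge0$ be a function on $D$ with $\la g,h\ra<\infty$ and $Lh=0$ in $D$. Then $h=\int M_D(\cdot,z)\,\nu(dz)$ a.e.\ for a unique finite measure $\nu$ on the accessible points of $\partial^*D$.
\end{enumerate}

By (M1), $M_D(\cdot,z)$ is continuous in $D$. Fatou's lemma then gives
\begin{equation}\label{eq:exc}
P_tM_D(\cdot,z)\uparrow M_D(\cdot,z)\quad\text{as }t\downarrow0,\qquad z\in\partial^*D.
\end{equation}

\section{Heat kernel and $L$-caloric functions}\label{s:heat}

Since $g\le j$, we can write $X=X'+Y$ with independent L\'evy processes $X'$ and $Y$, where $Y$ is compound Poisson with L\'evy density $g$. Let $\zeta$ be the first jump time of $Y$. Under $\p_x$ let $\sigma$ be the exit time of $X$ from $B(x,1)$.

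\begin{lem}\label{l:exit}
There are $C>0$ and $\eps_0\in(0,1)$ such that for $x\in D$, $t>0$ and $0<\eps\le\eps_0$,
\[
\p_x(\sigma\wedge\zeta\le\tau_D\wedge t)\le C\,\ex_x[\tau_D\wedge t],\qquad
\ex_x[\eps\wedge\tau_D\wedge\sigma\wedge\zeta]\ge\tfrac12\eps\,w(x).
\]
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1=\chi(0)$. Dynkin's formula for $\chi(\cdot-x)$ at the time $\sigma\wedge\tau_D\wedge t$ gives $\p_x(\sigma\le\tau_D\wedge t)\le\|L\chi\|_\infty\ex_x[\tau_D\wedge t]$. The expected number of jumps of $Y$ up to $\tau_D\wedge t$ is $\|g\|_1\ex_x[\tau_D\wedge t]$. This proves the first claim. It follows that
\[
\ex_x[\eps\wedge\tau_D\wedge\sigma\wedge\zeta]\ge\ex_x[\eps\wedge\tau_D]-\eps\,\p_x(\sigma\wedge\zeta\le\eps\wedge\tau_D)\ge(1-C\eps)\,\ex_x[\eps\wedge\tau_D].
\]
Since $\eps\wedge\tau_D\ge\eps(1\wedge\tau_D)$, the second claim follows.
\end{proof}

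The next proposition is our main tool. Its upper bound is proved by a standard first exit decomposition, cf.\ \cite{BGR10,Kw}.

\begin{prop}\label{p:two}
For all $f\ge0$ we have, locally uniformly in $t>0$,
\begin{equation}\label{eq:two}
w\cdot NP_tf\ \lesssim\ P_tf\ \lesssim\ w\cdot Nf\qquad\text{in }D.
\end{equation}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:short}
P_rg_y(x)\lesssim\big(P_r1(x)+w(x)\big)g_y(x),\qquad 0<r\le1,\quad x,y\in D.
\end{equation}
Paths with $r<\sigma$ contribute at most a constant times $P_r1(x)g_y(x)$. By the strong Markov property and \eqref{eq:N}, the other paths contribute at most a constant times $\ex_x[g_y(X_\sigma);\sigma\le\tau_D\wedge1,\,X_\sigma\in D]$. The part of this expectation where $|X_\sigma-x|\le2$ is $\lesssim w(x)g_y(x)$ by Lemma \ref{l:exit}. By the L\'evy system formula, the rest equals
\[
\ex_x\int_0^{\sigma\wedge\tau_D\wedge1}\int_{D\setminus\overline{B(x,2)}}j(v-X_s)g_y(v)\,dv\,ds\lesssim w(x)Ng_y(x)\lesssim w(x)g_y(x).
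\]
This proves \eqref{eq:short}. Now take $r=(t\wedge1)/2$. We have $P_{t-r}f\lesssim Nf$ by \eqref{eq:g}, and $P_r1\le w/r$. So \eqref{eq:short} gives $P_tf\lesssim P_rNf\lesssim wNf$.

For the lower bound let $\eps=\eps_0\wedge(t/2)$. The strong Markov property at $\zeta$ and the compensation formula for $Y$ give
\[
P_tf(x)\ge\ex_x\big[P_{t-\zeta}f(X_\zeta);\zeta\le\eps\wedge\tau_D\big]=\ex_x\int_0^{\eps\wedge\tau_D\wedge\zeta}NP_{t-r}f(X_r)\,dr.
\]
For $r<\sigma$ we have $NP_{t-r}f(X_r)\gtrsim NP_{t-r}f(x)\gtrsim NP_tf(x)$, the last step by \eqref{eq:N}. Lemma \ref{l:exit} completes the proof.
\end{proof}

\begin{cor}\label{c:kernel}
Locally uniformly in $t>0$,
\begin{equation}\label{eq:kernel}
(wg)(x)\,(wg)(y)\lesssim p_D(t,x,y)\lesssim w(x)g(x-y)w(y),\qquad x,y\in D.
\end{equation}
Moreover, for every $T<\infty$,
\begin{equation}\label{eq:wg}
\sup_{t\le T}P_t(wg)+\int_0^TP_tg\,dt\lesssim wg.
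\end{equation}
\end{cor}

\begin{proof}
Fix a ball $B\subset D$. Then $NP_tg_x(y)\gtrsim g(x)g(y)\la\1_B,P_t\1_B\ra$, and the last factor is positive and decreasing in $t$. So \eqref{eq:two} and \eqref{eq:N} give
\[
g(x)(wg)(y)\lesssim P_tg_x(y)\lesssim w(y)g(x-y).
\]
Applying \eqref{eq:two} at time $t/2$ to $f=p_D(t/2,\cdot,y)$, we get
\[
w(x)P_tg_x(y)\lesssim p_D(t,x,y)\lesssim w(x)P_{t/2}g_x(y).
\]
This proves \eqref{eq:kernel}. The case $x=0$ of the first display says that $P_tg\asymp wg$. Hence $P_t(wg)\lesssim P_{t+1}g\lesssim wg$ for $t\le T$. The integral in \eqref{eq:wg} over $(0,1)$ is bounded by \eqref{eq:short}, since $\int_0^1P_r1\,dr=w$.
\end{proof}

\begin{defn}\label{d:caloric}
Let $I=(a,b)$, $-\infty\le a<b\le\infty$. Let $u\ge0$ be a function on $I\times D$, let $\lambda$ be a measure on $I\times D^c$, and put $u^*=u\,dt\,dx+\lambda$. We call $u$ $L$-caloric in $I\times D$ with outer charge $\lambda$ if $\int_{J\times\R^d}g\,du^*<\infty$ for all compact $J\subset I$ and
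\[
\int(\partial_t+L)\varphi\,du^*=0,\qquad\varphi\in C_c^\infty(I\times D).
\]
\end{defn}

The equation says that $(\partial_t-L)u=F_\lambda$ in $I\times D$ in the sense of distributions, where
\[
F_\lambda(ds,dv)=\int_{y\in D^c}j(v-y)\,\lambda(ds,dy)\,dv.
\]
The integrability condition on $\lambda$ is equivalent to local finiteness of $F_\lambda$ in $I\times D$. We put $u(t)=0$ for $t\le a$ and define the space-time semigroup by
\[
T_ru(t,x)=P_r[u(t-r)](x).
\]

\begin{lem}\label{l:super}
If $u$ is $L$-caloric in $I\times D$, then $T_ru\le u$ a.e.\ for every $r>0$.
\end{lem}

\begin{proof}
Let $J\subset I$ be a compact interval and let $U$ be open with compact closure in $D$. Let $u_n\ge0$ be space-time mollifications of $u$. For large $n$ we have $(\partial_t-L)u_n\ge0$ pointwise in $J\times U$. If $\chi\in C_c^\infty(\R^d)$ and $\1_U\le\chi\le1$, then $L(\chi u_n)\le Lu_n$ in $U$. So Dynkin's formula for $\chi u_n$ at the time $r\wedge\tau_U$ gives
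\[
u_n(t,x)\ge\int_Up_U(r,x,y)u_n(t-r,y)\,dy,\qquad x\in U,\quad t,\,t-r\in J.
\]
Since $u_n\to u$ in $L^1(J\times U)$, the same holds a.e.\ for $u$. Let $U\uparrow D$ and $J\uparrow I$.
\end{proof}

\section{Accessible points and parabolic Martin kernel}\label{s:martin}

Fix a bounded continuous function $\gamma>0$ on $D$ such that $\gamma\le G_D(0,\cdot)$, with equality outside a compact subset of $D$. By (M1), for $\psi\in C_c(D)$ the quotient $G_D\psi/\gamma$ extends continuously to $D^*$, with boundary values $\la\psi,M_D(\cdot,z)\ra$. Thus $\gamma\asymp G_D\psi$ if $0\le\psi\not\equiv0$. As $G_D\psi$ is bounded, $G_D\psi=\int_0^1P_r\psi\,dr+P_1G_D\psi\lesssim w$. Together with \eqref{eq:kernel} this gives
\begin{equation}\label{eq:gamma}
wg\lesssim\gamma\lesssim w.
\end{equation}

\begin{lem}\label{l:limit}
If $|f|\lesssim wg$ and $z\in\partial D$, then $G_Df(y)/\gamma(y)\to\la f,M_D(\cdot,z)\ra$ as $y\to z$.
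\end{lem}

\begin{proof}
Let $\rho\in(0,1)$. By (M1), $M_D(x,y)/M_D(x,z)\to1$ uniformly in $|x-z|>\rho$. Since $\la g,M_D(\cdot,z)\ra<\infty$, the claim holds if $f$ vanishes near $z$. It is therefore enough to show that $f_\rho=wg\1_{B(z,\rho)}$ satisfies
\begin{equation}\label{eq:ui}
\lim_{\rho\to0}\limsup_{y\to z}G_Df_\rho(y)/\gamma(y)=0.
\end{equation}
For $\delta\in(0,1)$ write $G_Df_\rho=\int_0^\delta P_rf_\rho\,dr+G_DP_\delta f_\rho$. The first term is $\lesssim\delta\gamma$ by \eqref{eq:wg} and \eqref{eq:gamma}. By \eqref{eq:two}, $P_\delta f_\rho\le C(\delta,z)\rho^d\,wg$. By \eqref{eq:kernel},
\[
G_D(wg)\lesssim G_D[p_D(1,0,\cdot)]\le G_D(0,\cdot).
\]
Letting $\rho\to0$ and then $\delta\to0$ we obtain \eqref{eq:ui}.
\end{proof}

\begin{thm}\label{t:K}
Let $z\in\partial D$. For $t>0$ and $x\in D$ the limit
\[
K(t,x,z)=\lim_{D\ni y\to z}p_D(t,x,y)/G_D(0,y)
\]
exists in $(0,\infty)$. We have $P_sK(t,\cdot,z)=K(t+s,\cdot,z)$ and
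\begin{equation}\label{eq:KM}
\int_t^\infty K(s,\cdot,z)\,ds=P_tM_D(\cdot,z),\qquad t\ge0.
\end{equation}
If $z$ is inaccessible, then $K(t,\cdot,z)=P_tq_z$.
\end{thm}

\begin{proof}
Write $M=M_D(\cdot,z)$. Lemma \ref{l:limit} with $f=p_D(t,x,\cdot)$ gives
\[
F_y(t):=\frac1{\gamma(y)}\int_t^\infty p_D(s,x,y)\,ds\longrightarrow P_tM(x),\qquad y\to z.
\]
For $t\ge3\delta$ we have $p_D(t,x,y)=\la p_D(\delta,x,\cdot),P_{t-2\delta}\,p_D(\delta,y,\cdot)\ra$. The spectral theorem and \eqref{eq:kernel} yield $|\partial_tp_D(t,x,y)|\le C(\delta)w(y)$. By \eqref{eq:gamma}, the functions $F_y''$ are uniformly bounded on $[3\delta,\infty)$ for $y$ near $z$. Hence the derivatives $F_y'$ converge locally uniformly. Thus $K$ exists, is continuous in $t$, and
\begin{equation}\label{eq:der}
K(t,x,z)=-\partial_tP_tM(x).
\end{equation}
By \eqref{eq:kernel} and \eqref{eq:gamma}, for fixed $t$ and $y$ near $z$ we have $p_D(t,\cdot,y)/\gamma(y)\asymp wg$. This gives positivity and, by dominated convergence, the semigroup identity.

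In view of \eqref{eq:exc} and \eqref{eq:der}, for \eqref{eq:KM} we must show that $h=\lim_{t\to\infty}P_tM$ vanishes. If $z$ is inaccessible, then $P_tM=\int_t^\infty P_sq_z\,ds\to0$ by (M2). In this case also $K(t,x,z)=P_tq_z(x)$ for a.e.\ $(t,x)$, hence everywhere by the semigroup identity.

Let $z$ be accessible. We have $P_th=h$, so by \eqref{eq:inv} both $h$ and $M-h$ satisfy the assumptions of (M3). Uniqueness in (M3) gives $h=cM$ a.e. But $P_tM<M$ because $K>0$. Therefore $c=0$ and $h=P_1h=0$.
\end{proof}

\begin{rem}
Let $X$ be $\alpha$-stable and let $D\ne\R^d$ be any open cone with vertex $z$. By scaling and dominated convergence, the law of $z+t^{-1/\alpha}(X_t-z)$ given $\tau_D>t$ converges in total variation as $t\to\infty$. The limit has density proportional to $K(1,\cdot,z)$. So the Yaglom limit of \cite{BPW,BKLP} exists without any regularity of the cone.
\end{rem}

For $y\in D$ we put $K(t,x,y)=p_D(t,x,y)/\gamma(y)$, and we let $K=0$ for $t\le0$. Then $K(t,x,\cdot)$ is continuous on $\overline D$. Let $\kappa(y)=K(1,0,y)$, so that $\kappa\asymp wg/\gamma$ in $D$. For $y\in\overline D$ and $T<\infty$ we have
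\begin{gather}
K(t,x,y)\asymp\kappa(y)\quad\text{locally uniformly in }(t,x)\in(0,\infty)\times D,\label{eq:K1}\\
\sup_{t\le T}\la wg,K(t,\cdot,y)\ra+\int_0^T\la g,K(t,\cdot,y)\ra\,dt\lesssim\kappa(y).\label{eq:K2}
\end{gather}
For $y\in D$ this is Corollary \ref{c:kernel}. It extends to $\partial D$ by continuity and Fatou's lemma.

\begin{prop}\label{p:acc}
Let $z\in\partial_aD$.
\begin{enumerate}[(a)]
\item $K(\cdot,\cdot,z)$ is $L$-caloric in $\R\times D$ with zero outer charge.
\item As $t\downarrow0$, the measures $\gamma(x)K(t,x,z)\,dx$ converge weakly on $D^*$ to $\delta_z$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $M=M_D(\cdot,z)$.

(a) Integrability follows from \eqref{eq:K2}. Let $\varphi\in C_c^\infty(\R\times D)$ and $\psi=(\partial_t+L)\varphi$. We integrate by parts using \eqref{eq:der}, and then apply \eqref{eq:dynkin} to $\partial_t\varphi$:
\begin{align*}
\int_0^\infty\la K(t,\cdot,z),\psi(t)\ra\,dt&=\la M,\psi(0)\ra+\int_0^\infty\la M,P_t\partial_t\psi(t)\ra\,dt\\
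&=\la M,\psi(0)-\partial_t\varphi(0)\ra=\la M,L\varphi(0)\ra=0.
\end{align*}

(b) By Theorem \ref{t:K}, $G_DK(t,\cdot,z)=P_tM$. So the measures have mass at most $P_tM(0)\le1$. Let $\nu$ be a limit point. For $\psi\in C_c(D)$,
\[
\int_{D^*}\frac{G_D\psi}\gamma\,d\nu=\lim_{t\to0}\la\psi,P_tM\ra=\la\psi,M\ra.
\]
This means that
\[
M=\int_D\frac{G_D(\cdot,y)}{\gamma(y)}\,\nu(dy)+\int_{\partial^*D}M_D(\cdot,y)\,\nu(dy)\qquad\text{a.e.}
\]
Integrate against $-L\varphi$, where $0\le\varphi\in C_c^\infty(D)$. Fubini's theorem applies since $\la g,M\ra<\infty$, and (M2) gives
\[
0=\int_D\frac\varphi\gamma\,d\nu+\int_{\partial^*D}\la\varphi,q_y\ra\,\nu(dy).
\]
Hence $\nu$ is carried by the accessible points, and $\nu=\delta_z$ by (M3).
\end{proof}

\section{Entrance laws and large time behaviour}\label{s:entrance}

Let $-\infty\le a<\infty$. An \emph{entrance law on $(a,\infty)$} is a function $v:(a,\infty)\times D\to[0,\infty)$ such that $v(t)=P_{t-s}v(s)$ for $a<s<t$. Examples with $a=0$ are $p_D(t,x,y)$ and $\p_x(\tau_D>t)$. Since $p_D>0$, either $v\equiv0$ or $v>0$ everywhere. Proposition \ref{p:two} gives
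\begin{equation}\label{eq:back}
v(t+s)\le C(s)\,w\,Nv(t),\qquad w\,Nv(t)\le C\,v(t),\qquad s>0,\ t>a+1.
\end{equation}
The constants do not depend on $v$, $a$ or $t$, and $C(s)$ is locally bounded on $(0,\infty)$.

\begin{lem}\label{l:convex}
For every $s>0$ there is $A>0$ such that every non-zero entrance law $v$ on $(a,\infty)$ satisfies
\[
\frac{v(t+s,x)}{v(t,x)}\le\frac{v(t+2s,x)}{v(t+s,x)}+\frac An,\qquad n\in\mathbb N,\ t>a+n,\ x\in D.
\]
\end{lem}

\begin{proof}
By \eqref{eq:back} there is $A$ such that $v(t+s)\le Av(t)$ for $t>a+1$ and all entrance laws. Put $Qv(t)=v(t+s)/A$. Then $(1-Q)v$ is an entrance law on $(a+1,\infty)$. By induction, $(1-Q)^kv$ is an entrance law on $(a+k,\infty)$. Therefore
\[
c_k=\binom nkQ^k(1-Q)^{n-k}v(t,x)\ge0,\qquad 0\le k\le n.
\]
By the binomial theorem, $\sum c_k=v$, $\sum kc_k=nQv$ and $\sum k(k-1)c_k=n(n-1)Q^2v$, all evaluated at $(t,x)$. The Cauchy--Schwarz inequality gives
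\[
(nQv)^2\le v\,(n^2Q^2v+nQv).
\]
Dividing by $n^2\,v\,Qv/A$ we get the claim.
\end{proof}

The upper bound in the next lemma uses a doubling argument known from the theory of inverse-closed matrix algebras \cite{Br,Ja}.

\begin{lem}\label{l:growth}
Let $v$ be a non-zero entrance law on $(a,\infty)$ and $x\in D$. Then $\lim_{t\to\infty}t^{-1}\log v(t,x)=-\Lambda$. If $a=-\infty$, then also $\limsup_{t\to\infty}t^{-1}\log v(-t,x)\le\Lambda$.
\end{lem}

\begin{proof}
Let $\eps>0$. Choose $0\le\psi\in C_c(D)$ with $\|\psi\|_2=1$ and Dirichlet energy less than $\Lambda+\eps$. By the spectral theorem and Jensen's inequality, $\la\psi,P_t\psi\ra\ge e^{-(\Lambda+\eps)t}$. For $a+1<s<t$, \eqref{eq:back} gives $v(s)\gtrsim v(s+1,x)\psi$ and $v(t,x)\gtrsim\la\psi,v(t)\ra$, with constants independent of $s$ and $t$. Hence
\[
v(t,x)\gtrsim e^{-(\Lambda+\eps)(t-s)}v(s+1,x).
\]
This proves the lower bound in the first claim, and the second claim.

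For the upper bound put
\[
H(t)=1\vee\sup_{x,y\in D}\frac{e^{\Lambda t}p_D(t,x,y)}{g(x-y)},\qquad t\ge1.
\]
This function is locally bounded by \eqref{eq:g}. We have $\|p_D(t,x,\cdot)\|_2\lesssim e^{-\Lambda t}$. Also $\int_{D\setminus B(x,R)}g_x\lesssim R^{-2\delta_1}$ for $R\ge1$, by \eqref{eq:j} or because $D$ is bounded. Splitting $P_t1(x)$ at distance $R$ from $x$ gives
\[
e^{\Lambda t}P_t1(x)\lesssim\inf_{R\ge1}\big(R^{d/2}+H(t)R^{-2\delta_1}\big)\lesssim H(t)^\theta,\qquad\theta=\frac d{d+4\delta_1}<1.
\]
In the Chapman--Kolmogorov integral for $p_D(2t,x,y)$, one of the two steps has length at least $|x-y|/2$. So
\[
p_D(2t,x,y)\le2e^{-\Lambda t}H(t)\,g\big((x-y)/2\big)\,\|P_t1\|_\infty,
\]
and therefore $H(2t)\lesssim H(t)^{1+\theta}$. Iterating, $\log H(2^nt)\lesssim(1+\theta)^n$ for $t\in[1,2]$. Thus $\log H(t)=o(t)$. Finally, $v(s+t,x)\le e^{-\Lambda t}H(t)Nv(s)(x)$, and $Nv(s)(x)<\infty$ by \eqref{eq:back}.
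\end{proof}

The following lemma depends on the uniformity of (M1) with respect to the open set.

\begin{lem}\label{l:far}
Let $D$ be unbounded, $x\in D$ and $\eta>0$. There is $R>|x|$ such that, with $U=D\cap B_R$, every $f\ge0$ on $D$ satisfies
\[
e^{-4\eta}M_D(x,\infty)\,\ex_0f(X_{\tau_U})\le\ex_xf(X_{\tau_U})\le e^{4\eta}M_D(x,\infty)\,\ex_0f(X_{\tau_U}).
\]
\end{lem}

\begin{proof}
Put $m=M_D(x,\infty)$ and $S_V(\rho)=G_V\1_{B_\rho}(x)/G_V\1_{B_\rho}(0)$. Then $S_D(\rho)\to m$ as $\rho\to\infty$. If $\infty$ is inaccessible, this follows from (M2). Otherwise it holds because the denominator diverges and $M_D(x,y)\to m$.

Choose $\rho$ so that $S_D(\rho)$ is within a factor $e^\eta$ of $m$. By (M1) we may also assume that the relative oscillation of $M_V(x,\cdot)$ on $V\setminus B_\rho$ is at most $e^\eta$ for all open $V\ni0,x$. Fix $y_1\in D\setminus B_\rho$. Since $G_U\uparrow G_D$, for large $R$ both $S_U(\rho)$ and $M_U(x,y_1)$ are within a factor $e^{2\eta}$ of $m$. Then $M_U(x,\cdot)$ is within a factor $e^{3\eta}$ of $m$ on $U\setminus B_\rho$.

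The process does not hit $\partial B_R$ when it leaves $B_R$ \cite[Section 2.4]{B}. So the Ikeda--Watanabe formula gives
\[
\ex_\cdot f(X_{\tau_U})=G_Uk,\qquad k(v)=\int_{D\setminus B_R}j(y-v)f(y)\,dy.
\]
By \eqref{eq:E}, for large $R$ and all $f$, the function $k$ is within a factor $e^\eta$ of $k(0)$ on $B_\rho$. Splitting $G_Uk$ into integrals over $B_\rho$ and its complement proves the lemma.
\end{proof}

\begin{thm}\label{t:ratio}
Let $v$ be a non-zero entrance law on $(a,\infty)$ and $x\in D$.
\begin{enumerate}[(a)]
\item For every $s>0$, $\lim_{t\to\infty}v(t+s,x)/v(t,x)=e^{-\Lambda s}$.
\item If $a=-\infty$, then $v(t,x)=e^{-\Lambda t}v(0,x)$ for all $t\in\R$.
\item If $\Lambda=0$, then $\lim_{t\to\infty}v(t,x)/v(t,0)=M_D(x,\infty)$. In particular, \eqref{eq:ratio} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $s>0$ and put $r(t)=v(t+s,x)/v(t,x)$.

(a) By Lemma \ref{l:convex}, $r(t)\le r(t+s)+C/t$ for large $t$. Let $0<\eta<1/(2s)$ and $k=\lfloor\eta t\rfloor$. For large $t$ and $0\le i\le k$ we get $r(t+is)\ge r(t)-C\eta$ and $r(t-is)\le r(t)+2C\eta$. Taking geometric means,
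\[
\Big(\frac{v(t,x)}{v(t-ks,x)}\Big)^{1/k}-2C\eta\le r(t)\le\Big(\frac{v(t+ks,x)}{v(t,x)}\Big)^{1/k}+C\eta.
\]
By Lemma \ref{l:growth}, both roots tend to $e^{-\Lambda s}$. Now let $\eta\to0$.

(b) Here $n$ in Lemma \ref{l:convex} is arbitrary, so $r(t+ks)$ is non-decreasing in $k\in\mathbb Z$. Its limit as $k\to\infty$ is $e^{-\Lambda s}$. By the second claim of Lemma \ref{l:growth}, its limit as $k\to-\infty$ is at least $e^{-\Lambda s}$. Hence $r\equiv e^{-\Lambda s}$.

(c) The set $D$ is unbounded. Given $\eta>0$, take $U$ from Lemma \ref{l:far}. By \eqref{eq:back} and (a), for large $t$, $s\in[0,1]$ and $y\in U$,
\begin{equation}\label{eq:dom}
v(t+s,y)\lesssim Nv(t-1)(0)\lesssim v(t-1,0)\lesssim v(t,0),
\end{equation}
with constants depending on $U$. Put $f_t=\int_0^1v(t+s)\,ds$. Integrate $v(t)$ along the path killed at $\tau_D$ over the time interval $(0,\tau_U+1)$. Splitting this interval at $1$, or at $\tau_U$, and using the Markov property, we get
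\[
f_t(y)+G_U[v(t+1)](y)=G_U[v(t)](y)+\ex_yf_t(X_{\tau_U}),\qquad y\in U.
\]
By (a), \eqref{eq:dom} and dominated convergence, both $f_t(y)-v(t,y)$ and $G_U[v(t+1)-v(t)](y)$ are $o(v(t,0))$. Thus
\[
v(t,y)=\ex_yf_t(X_{\tau_U})+o(v(t,0)),\qquad y\in\{0,x\}.
\]
By Lemma \ref{l:far}, all limit points of $v(t,x)/v(t,0)$ are within a factor $e^{4\eta}$ of $M_D(x,\infty)$. This proves the convergence. For \eqref{eq:ratio}, apply it to $P_t1$ and to both factors in
\[
\frac{p_D(t,x,y)}{p_D(t,0,0)}=\frac{p_D(t,x,y)}{p_D(t,0,y)}\cdot\frac{p_D(t,y,0)}{p_D(t,0,0)}.\qedhere
\]
\end{proof}

\section{Parabolic trace and representation of $L$-caloric functions}\label{s:repr}

For a measure $\nu$ on $(-\infty,b)\times\overline D$ let
\[
\KK\nu(t,x)=\int K(t-s,x,y)\,\nu(ds,dy),\qquad t<b,\ x\in D.
\]
The right-hand side of \eqref{eq:main} equals $\KK\nu$ for
\begin{equation}\label{eq:nu}
\nu=\delta_a\otimes\gamma\mu_0+\mu+\gamma F_\lambda.
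\end{equation}
These three measures are carried by disjoint sets. If $T_\eps u\le u<\infty$ a.e., we define the measure
\[
W_\eps u(dt,dx)=\eps^{-1}\gamma(x)\,(u-T_\eps u)(t,x)\,dt\,dx.
\]
Its limit as $\eps\to0$ is the \emph{parabolic trace} of $u$. It plays the role of the operator $W_D$ of \cite{B}.

\begin{lem}\label{l:trace}
Let $\nu$ be carried by $(-\infty,b)\times(D\cup\partial_aD)$ and suppose that $u=\KK\nu$ is finite a.e.
\begin{enumerate}[(a)]
\item For compact $J\subset(-\infty,b)$, both $\int_{J\times\overline D}\kappa\,d\nu$ and $\int_J\la g,u(t)\ra\,dt$ are finite.
\item $(\partial_t-L)u=\gamma^{-1}\nu$ in $(-\infty,b)\times D$.
\item $W_\eps u\to\nu$ vaguely on $(-\infty,b)\times\overline D$ as $\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first claim follows from \eqref{eq:K1}, applied at a point $(t,x)$ with $t>\max J$ and $u(t,x)<\infty$. Next choose $(t_0,x)$ with $t_0<\min J$ and $u(t_0,x)<\infty$. Let $u'$ be the contribution to $u$ of the times $s\le t_0-1$. By \eqref{eq:N} and \eqref{eq:two},
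\[
\la g,u'(t)\ra\lesssim\la g,u'(t_0)\ra\lesssim u'(t_0,x),\qquad t\in J.
\]
The contribution of the remaining times is controlled by \eqref{eq:K2} and the first claim.

(b) This follows from \eqref{eq:dynkin}, Proposition \ref{p:acc}(a) and Fubini's theorem.

(c) By the semigroup identity, $(u-T_\eps u)(t)$ is the contribution to $u(t)$ of the times $s\in[t-\eps,t)$. So for $\chi\in C_c((-\infty,b)\times\overline D)$,
\[
\int\chi\,dW_\eps u=\int\Big(\frac1\eps\int_0^\eps\la\chi(s+r)\gamma,K(r,\cdot,y)\ra\,dr\Big)\nu(ds,dy).
\]
The inner expression tends to $\chi(s,y)$. For $y\in D$ this follows from right-continuity of paths, and for $y\in\partial_aD$ from Proposition \ref{p:acc}(b). By \eqref{eq:gamma} we have $|\chi|\gamma\lesssim wg$. Hence, by \eqref{eq:K2}, the inner expression is dominated by $C\kappa(y)\1_J(s)$ for some compact $J\subset(-\infty,b)$. The claim follows from (a).
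\end{proof}

\begin{thm}[Representation of non-negative $L$-caloric functions]\label{t:repr}
Let $D$ be an open set, and assume (H2) if $D$ is unbounded. Let $a>-\infty$ and let $u\ge0$ be $L$-caloric in $(a,b)\times D$ with outer charge $\lambda$. Then there are unique measures $\mu_0$ on $D$ and $\mu$ on $[a,b)\times\partial_aD$ such that \eqref{eq:main} holds a.e.

Conversely, if the right-hand side of \eqref{eq:main} is finite a.e., then it is $L$-caloric in $(a,b)\times D$ with outer charge $\lambda$.
\end{thm}

\begin{proof}
Uniqueness and the converse follow from Lemma \ref{l:trace} applied to \eqref{eq:nu}. We prove existence.

\emph{Approximation.} By Lemma \ref{l:super}, $\nu_\eps=W_\eps u$ is a non-negative measure on $(a,b)\times D$. Since $T_ru(t)=0$ for $r\ge t-a$, we have a.e.
\[
u_\eps:=\KK\nu_\eps=\frac1\eps\int_0^\infty(T_ru-T_{r+\eps}u)\,dr=\frac1\eps\int_0^\eps T_ru\,dr\le u.
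\]
For $0\le\psi\in C_c((a,b)\times D)$ we have $\iint\psi\,T_ru=\int\la u(t),P_r\psi(t+r)\ra\,dt$. By Fatou's lemma and $T_ru\le u$, this tends to $\iint\psi u$ as $r\to0$. Therefore
\begin{equation}\label{eq:approx}
\iint\psi u_\eps\to\iint\psi u,\qquad\psi\in C_c((a,b)\times D).
\end{equation}

\emph{Boundedness.} Let $a<t_1<t_2<t_3<b$. By \eqref{eq:K1},
\begin{equation}\label{eq:mass}
\int_{\{s\le t_1\}}\kappa\,d\nu_\eps\lesssim\int_{t_2}^{t_3}\la g,u_\eps(t)\ra\,dt\le\int_{t_2}^{t_3}\la g,u(t)\ra\,dt<\infty.
\end{equation}
By \eqref{eq:K2}, $\int_a^{t_1}\la g,u_\eps(t)\ra\,dt$ is then bounded in $\eps$. So \eqref{eq:approx} gives integrability up to the initial time:
\begin{equation}\label{eq:upto}
\int_a^{t_1}\la g,u(t)\ra\,dt<\infty\qquad\text{for every }t_1<b.
\end{equation}

\emph{No mass escapes to infinity.} Fix $\delta\in(0,\eps_0]$ with $t_1+\delta<b$. For $y\in D$ with $|y|>R+1$, Lemma \ref{l:exit} gives
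\[
\int_0^\delta P_r[g\1_{B_R^c}](y)\,dr\gtrsim g(y)\,\ex_y[\delta\wedge\tau_D\wedge\sigma]\gtrsim(wg)(y)\asymp\kappa(y)\gamma(y).
\]
We integrate this against $\gamma^{-1}\nu_\eps$ and use $\KK\nu_\eps\le u$:
\begin{equation}\label{eq:tight}
\int_{\{s\le t_1,\,|y|>R+1\}}\kappa\,d\nu_\eps\lesssim\int_a^{t_1+\delta}\la g\1_{B_R^c},u(t)\ra\,dt.
\end{equation}
The constant does not depend on $\eps$ or $R$. By \eqref{eq:upto}, the right-hand side tends to $0$ as $R\to\infty$.

\emph{Passage to the limit.} The function $\kappa$ is continuous and positive on $\overline D$. So by \eqref{eq:mass}, along a sequence $\eps\to0$, the measures $\nu_\eps$ converge vaguely on $[a,b)\times\overline D$ to a measure $\nu$. For $\psi\in C_c((a,b)\times D)$ put
\[
\Psi(s,y)=\int_0^\infty\la\psi(s+r),K(r,\cdot,y)\ra\,dr,\qquad(s,y)\in[a,b)\times\overline D.
\]
For each $r$ the integrand is continuous in $(s,y)$, by Theorem \ref{t:K} and \eqref{eq:K1}. It is bounded by $C\kappa(y)$ by \eqref{eq:K2}, and it vanishes for large $r$. Thus $\Psi/\kappa$ is bounded and continuous, and it vanishes for $s$ near $b$. By \eqref{eq:approx} and \eqref{eq:tight},
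\[
\iint\psi u=\lim\int\Psi\,d\nu_\eps=\int\Psi\,d\nu=\iint\psi\,\KK\nu.
\]
Hence $u=\KK\nu$ a.e.

\emph{Identification of $\nu$.} For inaccessible $z\in\partial D$ we have $K(t,\cdot,z)=P_tq_z$. So we may replace the part of $\nu$ on inaccessible points by the measure $\gamma(v)\int_{z\in\partial D}q_z(v)\,\nu(ds,dz)\,dv$ on $[a,b)\times D$ without changing $\KK\nu$. Now Lemma \ref{l:trace}(b) applies and shows that $\nu=\gamma F_\lambda$ on $(a,b)\times D$. Therefore $\nu$ has the form \eqref{eq:nu}.
\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item By uniqueness, the minimal $L$-caloric functions in $(a,b)\times D$ with zero outer charge are exactly the multiples of $p_D(t-a,x,y)$ with $y\in D$, and of $K(t-s,x,z)$ with $(s,z)\in[a,b)\times\partial_aD$.
\item The proof uses only that $F_\lambda$ is a non-negative Radon measure. So every non-negative distributional supersolution $u$ has the same representation, with last term $\int p_D(t-s,x,y)F(ds,dy)$, where $F=(\partial_t-L)u$.
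\end{enumerate}
\end{rem}

Let $\mathcal H$ be the cone of generalized ground states, that is, of functions $h:D\to[0,\infty)$ with $P_th=e^{-\Lambda t}h$ for all $t>0$.

\begin{thm}[Representation of ancient $L$-caloric functions]\label{t:ancient}
Let $D$ be an open set, and assume (H2) if $D$ is unbounded. Let $u\ge0$ be $L$-caloric in $(-\infty,b)\times D$ with outer charge $\lambda$. Then there are a unique $h\in\mathcal H$ and a unique measure $\mu$ on $(-\infty,b)\times\partial_aD$ such that a.e.
\[
u(t,x)=e^{-\Lambda t}h(x)+\int_{\{s<t\}}K(t-s,x,z)\,\mu(ds,dz)+\int_{\{s<t\}}\Pi_D(t-s,x,y)\,\lambda(ds,dy).
\]
Conversely, every a.e.\ finite function of this form is $L$-caloric with outer charge $\lambda$. Moreover:
\begin{enumerate}[(a)]
\item If $\Lambda$ is an $L^2$ eigenvalue, in particular if $|D|<\infty$, then $\mathcal H$ consists of the non-negative multiples of the ground state.
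\item If $\Lambda=0$ and $\ex_0\tau_D=\infty$, then $\mathcal H=\{cM_D(\cdot,\infty):c\ge0\}$.
\item If $\Lambda=0$ and $\ex_0\tau_D<\infty$, then $\mathcal H=\{0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
For finite $a<b$, Theorem \ref{t:repr} gives $u\1_{\{t>a\}}=\KK\nu^a$ a.e., with $\nu^a$ as in \eqref{eq:nu}. By Lemma \ref{l:trace}(c), on $(a,b)\times\overline D$ the measure $\nu^a$ is the vague limit of $W_\eps u$. So these restrictions are consistent, and they define a measure $\nu=\mu+\gamma F_\lambda$ on $(-\infty,b)\times\overline D$. We have
\[
u=v_a+\KK[\1_{\{s>a\}}\nu]\quad\text{a.e.\ in }(a,b)\times D,\qquad v_a(t)=\int K(t-a,\cdot,y)\,\nu^a(\{a\}\times dy).
\]
By \eqref{eq:K1} and Lemma \ref{l:trace}(a), $v_a$ is an entrance law on $(a,\infty)$. For $a'<a$ we have $v_{a'}\le v_a$ a.e.\ in $(a,b)\times D$. By the semigroup identity this holds everywhere in $(a,\infty)\times D$. Hence $v_a$ decreases, as $a\to-\infty$, to an entrance law $v$ on $\R$, and $u=v+\KK\nu$ a.e. By Theorem \ref{t:ratio}(b), $v(t)=e^{-\Lambda t}h$ with $h\in\mathcal H$.

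Since $T_\eps v=v$, Lemma \ref{l:trace}(c) determines $\nu$, and then $h$. The converse follows from Lemma \ref{l:trace}, because $v=\KK[\delta_a\otimes\gamma v(a)\,dy]$ in $(a,b)\times D$ for every finite $a$.

(a) Since $p_D>0$, the eigenvalue $\Lambda$ is simple and has a positive eigenfunction $\psi_0$. For $h\in\mathcal H$ we have $e^{\Lambda t}P_t(h\wedge n\psi_0)\le h\wedge n\psi_0$. Both sides have the same integral against $\psi_0$, so they are equal a.e. Thus $h\wedge n\psi_0$ is a multiple of $\psi_0$ for each $n$, and so is $h$.

(b), (c) Let $\Lambda=0$ and $h\in\mathcal H$. By \eqref{eq:two}, $\la g,h\ra<\infty$. By \eqref{eq:inv} and (M3), $h$ is a.e.\ a Martin integral over the accessible points. For finite $z$ we have $P_tM_D(\cdot,z)<M_D(\cdot,z)$ by Theorem \ref{t:K}. So the representing measure is carried by $\{\infty\}$. This proves (c). Together with \eqref{eq:exc} it also shows that $h=cM_D(\cdot,\infty)$ in case (b).

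It remains to prove that $M_D(\cdot,\infty)\in\mathcal H$ in case (b). By (M2), this function is a time-independent $L$-caloric function in $\R\times D$ with zero outer charge. By uniqueness, its measure $\mu$ is invariant under time shifts, so $\mu=ds\otimes\mu'$. Then \eqref{eq:KM} gives
\[
M_D(\cdot,\infty)=h+\int_{\partial_aD}M_D(\cdot,z)\,\mu'(dz)\quad\text{a.e.},\qquad h=cM_D(\cdot,\infty)\in\mathcal H.
\]
The measure $\mu'$ is finite, because $M_D(x,\cdot)$ is continuous and positive on the compact set $\partial^*D$. Uniqueness in (M3) yields $\mu'=0$ and $c=1$.
\end{proof}

\end{document}
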